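\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\ve}[1]{{\bf #1}}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\sloppy
\title{Capacity of Cognitive Many-to-One Channels With Weak and With Strong Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Capacity results are given for the Gaussian many-to-one interference channel in which $K$ cognitive users know the message of the primary user. For the symmetric channel with weak interference, the optimal trade-off between the primary rate and the common cognitive rate is found exactly, for every $K$ and every power. It is achieved by dirty-paper coding in bursts, with the primary signal water-filled over the bursts. For unequal gains and rates, the whole $(K+1)$-dimensional capacity region is found to within a gap that tends to zero as the power grows, provided that the cross links are all weak or all strong. In the strong case, aligning the interference on a lattice is asymptotically optimal among all codes. The converses rest on an entropy inequality in which the summands share one Gaussian noise, instead of dividing it among themselves as they do in the entropy power inequality.
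\end{abstract}

\section{Introduction}
In the cognitive radio channel \cite{Devroye}, a secondary transmitter knows the message of a primary user. It can spend part of its power on relaying that message, and it can precode its own message against the primary signal. With one cognitive user and weak interference this strategy achieves the capacity region \cite{Wu,Jovicic}. For general gains the two-user region is known to within a constant gap \cite{Rini}.

Zhu and Gastpar \cite{ZG} extended the model to $K$ cognitive users, all of which interfere at the primary receiver. They extended dirty-paper coding (DPC) to this channel and proposed a lattice scheme based on compute-and-forward \cite{NG}. In their numerical examples the lattice scheme does considerably better when the interference is strong. Their outer bound lets all transmitters cooperate and is far from these regions at high power. Thus it remained open whether DPC is still optimal for several weak interferers, and whether some other code can align strong interferers better than a lattice does.

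Both questions concern one quantity: the least entropy that the sum of $K$ independent codewords can have at the primary receiver. The two-user converse bounds it with the entropy power inequality (EPI). For $K$ users the EPI must divide the noise of the primary receiver among the users. This works only if the interference is weak \emph{in total}. It says too little when each link is weak on its own, and it cannot see the cost of adding lattice codewords.

This paper contributes a converse that avoids the division, and two capacity theorems that follow from it.
\begin{itemize}
\item For the symmetric channel with weak interference we find the exact capacity region in the plane of the primary rate and the common cognitive rate, for all $K$ and all powers (Theorem \ref{thm:sym}). In general the cognitive users must transmit in synchronized bursts.
\item For any fixed gains that are all weak or all strong, we find the entire capacity region to within $O((\log\log P)^2/\log P)$, where $P$ is the power (Theorem \ref{thm:gap}). With weak gains, every DPC point with a fixed power split lies exactly on the boundary once $P$ is large (Proposition \ref{prop:points}).
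\end{itemize}
We do not settle channels that have both weak and strong links. With strong links, and for parts of the region with unequal rates, our results are asymptotic and not exact.

The idea of the converse is to let every user be observed through a part of the \emph{same} noise. The resulting score functions are no longer independent, but they are correlated only through a Gaussian vector, and that correlation can be controlled. We then increase the noise levels at different speeds. The speeds are chosen so that nothing is lost either for Gaussian inputs or for silent users. The inequality obtained is therefore tight for bursty Gaussian inputs.

Several related channels have been studied. Without cognitive messages, the many-to-one channel is known to within a constant gap \cite{BPT}, and its sum capacity was found under the condition that the interference is weak in total \cite{AV,CJ}. Other multi-user cognitive models are treated in \cite{Maamari,Benammar}. Bursts combined with water-filling appear in Costa's scheme for the Z-interference channel \cite{Noiseberg}, and distributed lattice precoding appears in \cite{Philosof}. Our inequality follows the method of Stam and Blachman \cite{Stam,Blachman}, with a variance decomposition in the spirit of \cite{ABBN,MB}. The loss of $\frac12\log K$ that we find for strong interference is an analogue for codes of Tao's discrete entropy power inequality \cite{Tao}.

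Section \ref{sec:model} defines the channel. Section \ref{sec:conv} collects achievable regions and the conventional converse. Section \ref{sec:main} contains the entropy inequality and the results for general gains, and Section \ref{sec:sym} treats the symmetric channel.

Logarithms are natural. We write $C(x)=\frac12\log(1+x)$, $[x]^+=\max\{x,0\}$ and $\bar\lambda=1-\lambda$. For a vector $q=(q_1,\ldots,q_K)$ we write $q_\Sigma=\sum_kq_k$. Sums over $k$ run from $1$ to $K$, and $\ve z,\ve z_0,\ve z_1,\ldots$ are independent standard Gaussian vectors in $\mathbb R^n$.

\section{System Model and Problem Statement}\label{sec:model}
The channel of \cite{ZG} has outputs
\begin{align*}
\ve y_0=\ve x_0+\sum_kb_k\ve x_k+\ve z_0,\qquad \ve y_k=h_k\ve x_k+\ve z_k,
\end{align*}
for $k=1,\ldots,K$, with $b_k,h_k>0$. Every input satisfies $\E\norm{\ve x_k}^2\le nP$.

\begin{definition}[Cognitive many-to-one channel]
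The messages $W_0,\ldots,W_K$ are independent and uniform, with rates $R_0,\ldots,R_K$. The input $\ve x_0$ is a function of $W_0$, and $\ve x_k$ is a function of $(W_k,W_0)$ for $k\ge1$. Each receiver decodes its own message. The capacity region $\mathcal C$ is the closure of the set of rates achievable with vanishing average error probability.
\end{definition}

From now on we absorb $b_k$ into $\ve x_k$ and rescale $\ve y_k$. The channel becomes
\begin{align}
\ve y_0=\ve x_0+\sum_k\ve x_k+\ve z_0,\qquad \ve y_k=\ve x_k+\sqrt{N_k}\,\ve z_k,
\end{align}
where $N_k=b_k^2/h_k^2$ and user $k$ has power $P_k=b_k^2P$.

\begin{definition}[Weak and strong links]
Link $k$ is weak if $N_k\le1$ and strong if $N_k\ge1$.
\end{definition}

Suppose that user $k$ keeps power $Q_k\in[0,P_k]$ for its own message. Put $a_k=\sqrt{P_k-Q_k}$ and
\begin{align}
A&=\sqrt P+\sum_ka_k,\qquad T=1+Q_\Sigma+A^2,\nonumber\\
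V(Q)&=\tfrac12\log T.
\end{align}
Thus $T$ is the power of $\ve y_0$ when all remaining power is sent coherently with $\ve x_0$. Since
\begin{align*}
T=1+P+\sum_kP_k+2\sqrt P\sum_ka_k+\sum_{j\ne k}a_ja_k,
\end{align*}
the function $V$ is concave and decreasing. Its slopes are
\begin{align}
\mu_k(Q):=-\frac{\partial V}{\partial Q_k}=\frac{A/a_k-1}{2T}.\label{eq:mu}
\end{align}

\section{Coding Schemes and the Conventional Converse}\label{sec:conv}
The first scheme is DPC \cite{Costa} at every cognitive user, with the interference treated as noise at the primary receiver.

\begin{proposition}[DPC, {\cite[Prop.~1]{ZG}}]\label{prop:dpc}
For every $Q$, the rates
\begin{align*}
R_0\le V(Q)-C(Q_\Sigma),\qquad R_k\le C(Q_k/N_k)
\end{align*}
are achievable.
\end{proposition}

The second scheme is a variant of the lattice scheme of \cite{ZG} in which the primary message has two layers. The primary receiver decodes the first layer, then the sum of the interfering lattice points, and then the second layer.

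\begin{proposition}[Lattice alignment]\label{prop:lat}
Let $1\le v\le P+1$ and $\max\{N_k,v\}<Q_k\le P_k$, and put $A_v=\sqrt{P-v+1}+\sum_ka_k$. The rates
\begin{align*}
R_0&\le C\Big(\frac{A_v^2}{Q_\Sigma+v}\Big)+\frac12\log v,\\
R_k&\le\frac12\log\frac{Q_k}{\max\{N_k,v\}}
\end{align*}
are achievable.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:lat}.
\end{IEEEproof}

For fixed gains and bounded $v$ we have $A^2-A_v^2=O(1)$, so the primary rate in Proposition \ref{prop:lat} is
\begin{align}
V(Q)-\tfrac12\log(Q_\Sigma/v)+O(1/Q_\Sigma).\label{eq:latrate}
\end{align}

We turn to outer bounds. Fix a code of length $n$. Given $W_0$, the inputs $\ve x_1,\ldots,\ve x_K$ are independent. Let $\ve s=\sum_k\ve x_k$ and define
\begin{align*}
Q_k&=\tfrac1n\E\norm{\ve x_k-\E[\ve x_k|W_0]}^2\in[0,P_k],\\
I_k(\tau)&=\tfrac1nI(\ve x_k;\ve x_k+\sqrt\tau\,\ve z\,|\,W_0),\\
I_\Sigma(\tau)&=\tfrac1nI(\ve s;\ve s+\sqrt\tau\,\ve z\,|\,W_0).
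\end{align*}

\begin{lemma}\label{lem:fano}
For a sequence of codes with vanishing error probability,
\begin{align*}
R_k\le I_k(N_k)+o(1),\qquad R_0\le V(Q)-I_\Sigma(1)+o(1).
\end{align*}
\end{lemma}
\begin{IEEEproof}
The first bound follows from Fano's inequality after $W_0$ is given to Receiver $k$. For the second,
\begin{align*}
I(W_0;\ve y_0)=h(\ve y_0)-h(\ve z_0)-nI_\Sigma(1).
\end{align*}
We have $\E\norm{\E[\ve x_k|W_0]}^2\le na_k^2$. Conditional independence and the triangle inequality give $\E\norm{\ve y_0}^2\le nT$. Hence $h(\ve y_0)-h(\ve z_0)\le nV(Q)$.
\end{IEEEproof}

We use three standard facts. First, $I_k(\tau)\le C(Q_k/\tau)$ and $I_\Sigma(\tau)\le C(Q_\Sigma/\tau)$. Second, by \cite{GSV},
\begin{align}
I_k(\tau)=\int_\tau^\infty\frac{m_k(t)}{2t^2}\,dt,\qquad I_\Sigma(\tau)=\int_\tau^\infty\frac{m_\Sigma(t)}{2t^2}\,dt,\label{eq:immse}
\end{align}
where $m_k(t)$ and $m_\Sigma(t)$ are the minimum mean square errors per dimension, given $W_0$, of $\ve x_k$ and $\ve s$ in noise of variance $t$. Third,
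\begin{align}
0\le m_k(t)\le m_\Sigma(t)\le t.\label{eq:dp}
\end{align}
The middle inequality holds because revealing the other inputs reduces the estimation of $\ve s$ to that of $\ve x_k$.

The two-user converse of \cite{Wu,Jovicic} extends directly as follows.

\begin{proposition}[Interference weak in total]\label{prop:epi}
If $\sum_kN_k\le1$, then $\mathcal C$ is the region of Proposition \ref{prop:dpc}.
\end{proposition}
\begin{IEEEproof}
Split $\ve z_0$ into independent parts of variances $N_1,\ldots,N_K$ and $1-\sum_kN_k$. For each value of $W_0$, the EPI gives
\begin{align*}
I_\Sigma(1)\ge\tfrac12\log\Big(1-\sum_kN_k+\sum_kN_ke^{2I_k(N_k)}\Big).
\end{align*}
The right side is convex in the $I_k(N_k)$, so the bound survives averaging over $W_0$. Put $Q_k'=N_k(e^{2I_k(N_k)}-1)\le Q_k$. Then $I_k(N_k)=C(Q_k'/N_k)$, $I_\Sigma(1)\ge C(Q'_\Sigma)$ and $V(Q)\le V(Q')$. Now apply Lemma \ref{lem:fano}.
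\end{IEEEproof}

For equal gains this requires $b^2\le h^2/K$, a range that shrinks with the number of users.

\section{A Converse Based on Shared Noise}\label{sec:main}
\subsection{An Entropy Inequality}
For a random vector $\ve x\in\mathbb R^n$ with zero mean and finite second moment, and for $q,\tau>0$, let $D(\ve x;q,\tau)$ be the relative entropy of $\ve x+\sqrt\tau\,\ve z$ with respect to $\mathcal N(0,(q+\tau)\ve I)$. The covariance of $\ve x$ is arbitrary. Define
\begin{align}
\psi(z)=\log(1+z)-\frac z{1+z}=2\big(C(z)-zC'(z)\big).\label{eq:psi}
\end{align}
This function increases from $0$ to $\infty$, and $D(\ve 0;q,\tau)=\frac n2\psi(q/\tau)$.

\begin{theorem}\label{thm:ineq}
Let $\ve x_1,\ldots,\ve x_K\in\mathbb R^n$ be independent, with zero means and finite second moments. Let $q_k>0$ and $0<N_k\le\sigma$ for each $k$. Then
\begin{align}
D\Big(\sum_k\ve x_k;q_\Sigma,\sigma\Big)\le\sum_k\omega_k\,D(\ve x_k;q_k,N_k),\label{eq:ineq}
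\end{align}
where
\begin{align}
\omega_k=\frac{q_k}{q_\Sigma}\cdot\frac{\psi(q_\Sigma/\sigma)}{\psi\big(\min\{q_k/N_k,\;q_\Sigma/\sigma\}\big)}.\label{eq:omega}
\end{align}
\end{theorem}

The proof is in Section \ref{sec:proofineq}. We make three remarks.
\begin{itemize}
\item For $N_k=\sigma q_k/q_\Sigma$ the noises add up to $\sigma$, and (\ref{eq:ineq}) is the Shannon--Stam inequality. The theorem allows each $N_k$ to be as large as $\sigma$.
\item Equality holds when every $\ve x_k$ is $\mathcal N(0,q_k\ve I)$. If $q_k/N_k\le q_\Sigma/\sigma$ for all $k$, it also holds when every $\ve x_k$ is zero. It then holds for inputs that are Gaussian on a common set of coordinates and zero elsewhere.
\item Since $\psi'(z)\le1/z$,
\begin{align}
\omega_k\le\frac{q_k}{q_\Sigma}\Big(1+\frac{\log(q_\Sigma/q_k)}{\psi(q_k/\sigma)}\Big).\label{eq:omegabound}
\end{align}
At high signal-to-noise ratio, sharing the noise therefore costs very little.
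\end{itemize}

To apply the theorem to a code, condition on $W_0$ and subtract the conditional means. After averaging over $W_0$, the quantity $\frac1nD(\ve x_k;q,\tau)$ becomes
\begin{align*}
C(q/\tau)-I_k(\tau)+\frac{Q_k-q}{2(q+\tau)},
\end{align*}
and similarly for $\ve s$. Relative entropy is nonnegative, so the weights in (\ref{eq:ineq}) may be increased. This gives the following form.

\begin{corollary}\label{cor:tangent}
Let $0<N_k\le\sigma$ be any noise levels, and put
\begin{align*}
G_w(q)=\sum_kw_kC(q_k/N_k)-C(q_\Sigma/\sigma).
\end{align*}
If $q_k>0$ and $w_k\ge\omega_k$ for all $k$, then every code satisfies
\begin{align*}
\sum_kw_kI_k(N_k)-I_\Sigma(\sigma)\le G_w(q)+\nabla G_w(q)\cdot(Q-q).
\end{align*}
\end{corollary}

\subsection{Main Results}
Let $\mathcal R\subseteq\mathcal C$ be the closed convex hull of the nonnegative rate vectors in Propositions \ref{prop:dpc} and \ref{prop:lat}.

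\begin{theorem}\label{thm:gap}
Fix $K$ and the gains, and suppose that the links are all weak or all strong. There is a constant $\kappa$ such that, for all sufficiently large $P$ and every $(R_0,\ldots,R_K)\in\mathcal C$,
\begin{align*}
\big([R_0-\epsilon]^+,\ldots,[R_K-\epsilon]^+\big)\in\mathcal R,\qquad \epsilon=\kappa\frac{(\log\log P)^2}{\log P}.
\end{align*}
When the links are weak, Proposition \ref{prop:dpc} with time sharing suffices.
\end{theorem}

The proof is in Section \ref{sec:proofgap}. Some comments follow.
\begin{itemize}
\item The theorem covers the whole region, including points at which the cognitive rates differ widely or are zero.
\item The converse assumes nothing about the codes. With strong links, it shows that decoding one sum of lattice points is asymptotically optimal. Decoding further sums, or using nonlinear codes, gains at most a vanishing amount.
\item With weak links, alignment gains at most a vanishing amount, however many users there are and however large their total interference is.
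\end{itemize}

For weak links much of the boundary is determined exactly.

\begin{proposition}\label{prop:points}
Suppose that all links are weak, and let $0<q_k<P_k$. Put
\begin{align*}
w_k=(q_k+N_k)\Big(\frac1{1+q_\Sigma}+2\mu_k(q)\Big).
\end{align*}
If $w_k\ge\omega_k$ for all $k$, with $\sigma=1$ in (\ref{eq:omega}), then the corner point of Proposition \ref{prop:dpc} with $Q=q$ maximizes $R_0+\sum_kw_kR_k$ over $\mathcal C$. For $q_k=\bar\lambda_kP_k$ with fixed $\lambda_k\in(0,1)$, the condition holds for all large $P$.
\end{proposition}
\begin{IEEEproof}
The weights are chosen so that $\nabla G_w(q)=-\nabla V(q)$. Lemma \ref{lem:fano}, Corollary \ref{cor:tangent} and the concavity of $V$ bound the weighted sum by $G_w(q)+V(q)$, which is its value at the DPC point. For a fixed split, $2\mu_k(q)q_\Sigma$ has a positive limit as $P\to\infty$. Hence $w_kq_\Sigma/q_k$ has a limit larger than $1$, while $\omega_kq_\Sigma/q_k\to1$.
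\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:ineq}}\label{sec:proofineq}
Let $\ve g\sim\mathcal N(0,\sigma\ve I)$ be independent of the inputs. For each $k$ define
\begin{align*}
\ve g_k=\frac{N_k}{\sigma}\,\ve g+\sqrt{N_k(1-N_k/\sigma)}\;\ve z_k .
\end{align*}
Then $\ve g_k\sim\mathcal N(0,N_k\ve I)$, and $\ve g-\ve g_k$ is independent of $\ve g_k$. Put
\begin{align*}
\ve v_k=\ve x_k+\ve g_k,\qquad \ve y=\sum_k\ve x_k+\ve g .
\end{align*}
Let $\rho_k=-\nabla\log p_{\ve v_k}(\ve v_k)$ and $\rho=-\nabla\log p_{\ve y}(\ve y)$ be the scores. They have zero mean and are square integrable. The vector $\ve y$ is $\ve v_k$ plus an independent vector, and $\ve g$ is Gaussian. The usual score identities \cite{Blachman} therefore give
\begin{align}
\E[\rho_k|\ve y]=\rho,\qquad \E[\ve g|\ve y]=\sigma\rho,\qquad \E[\ve g_k|\ve y]=N_k\rho.\label{eq:scores}
\end{align}
The next lemma replaces the independence used in Stam's proof.

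\begin{lemma}\label{lem:shared}
Let $0<\pi_k\le1$ and $\sum_k\pi_kN_k\le\sigma$. For square integrable, zero-mean vector functions $f_k=f_k(\ve v_k)$,
\begin{align*}
\E\Big\lVert\E\Big[\sum_kf_k\Big|\ve y\Big]\Big\rVert^2\le\sum_k\frac{\E\norm{f_k}^2}{\pi_k}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Define
\begin{align*}
\varphi_k=\E[f_k|\ve x_k,\ve g],\qquad \eta_k=\E[f_k|\ve g_k],\qquad \bar\eta_k=\E[\eta_k|\ve g].
\end{align*}
The vector $\ve y$ is a function of $(\ve x_1,\ldots,\ve x_K,\ve g)$, and $\varphi_k$ is also the conditional expectation of $f_k$ given all of these. So the left side is at most $\E\norm{\sum_k\varphi_k}^2$. Given $\ve g$, the $\varphi_k$ are independent with means $\bar\eta_k$. Therefore
\begin{align*}
\E\Big\lVert\sum_k\varphi_k\Big\rVert^2=\sum_k\E\norm{\varphi_k-\bar\eta_k}^2+\E\Big\lVert\sum_k\bar\eta_k\Big\rVert^2 .
\end{align*}
Since $\varphi_k-\bar\eta_k=\E[f_k-\eta_k|\ve x_k,\ve g]$, we have
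\begin{align*}
\E\norm{\varphi_k-\bar\eta_k}^2\le\E\norm{f_k}^2-\E\norm{\eta_k}^2 .
\end{align*}
The Gaussian pair $(\ve g_k,\ve g)$ has maximal correlation $\sqrt{N_k/\sigma}$, as the Hermite expansion shows \cite{Gebelein}. Hence $\E\norm{\bar\eta_k}^2\le(N_k/\sigma)\E\norm{\eta_k}^2$. The triangle and Cauchy--Schwarz inequalities give
\begin{align*}
\E\Big\lVert\sum_k\bar\eta_k\Big\rVert^2\le\Big(\sum_k\frac{\pi_kN_k}\sigma\Big)\sum_k\frac{\E\norm{\eta_k}^2}{\pi_k}\le\sum_k\frac{\E\norm{\eta_k}^2}{\pi_k}.
\end{align*}
Add the bounds, and use $\pi_k\le1$ and $\E\norm{\eta_k}^2\le\E\norm{f_k}^2$.
\end{IEEEproof}

For $\ve v=\ve x+\sqrt\tau\,\ve z$ with score $\rho_{\ve v}$, define
\begin{align*}
\mathcal J(\ve x;q,\tau)=\E\norm{(q+\tau)\rho_{\ve v}-\ve v}^2 .
\end{align*}
De Bruijn's identity and $\E[\rho_{\ve v}\cdot\ve v]=n$ give
\begin{align}
\frac{\partial}{\partial\tau}D(\ve x;q,\tau)=-\frac{\mathcal J(\ve x;q,\tau)}{2(q+\tau)^2}.\label{eq:debruijn}
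\end{align}
Also $D(\ve x;q,\tau)\to0$ as $\tau\to\infty$, by convexity of relative entropy.

Take $f_k=(q_k+N_k)\rho_k-\ve v_k$. By (\ref{eq:scores}),
\begin{align*}
\E\Big[\sum_kf_k\Big|\ve y\Big]=q_\Sigma\,\rho-\E\Big[\sum_k\ve x_k\Big|\ve y\Big]=(q_\Sigma+\sigma)\rho-\ve y .
\end{align*}
Write $\ve s=\sum_k\ve x_k$, and suppose that
\begin{align}
N_k\le\sigma\quad\text{and}\quad q_k/N_k\le q_\Sigma/\sigma\quad\text{for all }k.\label{eq:cond}
\end{align}
Then Lemma \ref{lem:shared} applies with $\pi_k=q_k\sigma/(q_\Sigma N_k)$ and yields
\begin{align}
\frac{\sigma}{q_\Sigma^2}\,\mathcal J(\ve s;q_\Sigma,\sigma)\le\sum_k\frac{q_k}{q_\Sigma}\cdot\frac{N_k}{q_k^2}\,\mathcal J(\ve x_k;q_k,N_k).\label{eq:fisher}
\end{align}

We may assume (\ref{eq:cond}) in the theorem. Indeed, if $q_k/N_k>q_\Sigma/\sigma$, we raise $N_k$ to $\sigma q_k/q_\Sigma$. This leaves $\omega_k$ unchanged and does not increase $D(\ve x_k;q_k,N_k)$.

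It remains to integrate (\ref{eq:fisher}). For $u\in(0,1]$ define $\sigma(u)$ and $N_k(u)$ by
\begin{align*}
\psi\Big(\frac{q_\Sigma}{\sigma(u)}\Big)=u\,\psi\Big(\frac{q_\Sigma}\sigma\Big),\qquad \psi\Big(\frac{q_k}{N_k(u)}\Big)=u\,\psi\Big(\frac{q_k}{N_k}\Big).
\end{align*}
We check that (\ref{eq:cond}) holds for every $u$. Put $z=q_\Sigma/\sigma(u)$ and $z_k=q_k/N_k(u)$. Since $\psi$ is increasing, $z_k\le z$, which is the second condition. Next,
\begin{align*}
\frac{d\log z}{d\log u}=\frac{\psi(z)}{z\psi'(z)}\ge\frac{\psi(z_k)}{z_k\psi'(z_k)}=\frac{d\log z_k}{d\log u}
\end{align*}
by property (P1) in Appendix \ref{app:psi}. So $N_k(u)/\sigma(u)=(q_k/q_\Sigma)(z/z_k)$ is nondecreasing in $u$. It is at most $1$ at $u=1$, which gives the first condition.

Finally, $\frac d{d\tau}\psi(q/\tau)=-q^2/(\tau(q+\tau)^2)$. Changing variables in the integral of (\ref{eq:debruijn}) gives
\begin{align*}
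\frac{D(\ve x_k;q_k,N_k)}{\psi(q_k/N_k)}=\frac12\int_0^1\frac{N_k(u)}{q_k^2}\,\mathcal J(\ve x_k;q_k,N_k(u))\,du,
\end{align*}
and the same holds for $\ve s$. Integrating (\ref{eq:fisher}) over $u$ proves (\ref{eq:ineq}). \hfill\IEEEQED

\subsection{Proof of Theorem \ref{thm:gap}}\label{sec:proofgap}
By Proposition \ref{prop:epi} we may assume $\sum_kN_k\ge1$. Throughout, $P$ is large, and all constants depend only on $K$ and the gains. Put
\begin{align*}
\Lambda=\log P,\qquad \gamma=\frac{4\log\Lambda}{\Lambda}.
\end{align*}
For weights $w_k\ge0$ and a given code, define
\begin{align*}
\Phi&=\sum_kw_kI_k(N_k)-I_\Sigma(1)+V(Q),\\
\Phi^*&=\max_{\mathcal R}\Big(R_0+\sum_kw_kR_k\Big).
\end{align*}
We shall prove that, uniformly in $w$ and in the code,
\begin{align}
\Phi\le\Phi^*+(1+w_\Sigma)\,O(\gamma\log\Lambda).\label{eq:goal}
\end{align}

This implies the theorem. By Lemma \ref{lem:fano} and continuity, the support functions of $\mathcal C$ and $\mathcal R$ then differ by at most $\epsilon=O(\gamma\log\Lambda)$ on all probability vectors. The set $\mathcal R$ is closed, convex and closed under decreasing rates. If $([R_i-\epsilon]^+)_i$ were outside it, a probability vector supported on $\{i:R_i>\epsilon\}$ would separate the two, which is a contradiction.

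Raising every weight to at least $\Lambda^{-2}$ does not decrease $\Phi$, and it changes $\Phi^*$ by $O(1/\Lambda)$. So we assume $w_k\ge\Lambda^{-2}$. By (\ref{eq:mu}) there are constants $\kappa_1,\kappa_2>0$ such that
\begin{align}
\mu_k(Q)\ge\frac{\kappa_1}P,\qquad\text{and}\qquad \mu_k(Q)\le\frac{\kappa_2}P\ \text{ if }Q_k\le\frac{P_k}2.\label{eq:mubounds}
\end{align}
Let $\delta=w_\Sigma-1$ and $M=\kappa_2/\kappa_1$. We distinguish two cases.

\emph{Case 1: $\delta\ge M\gamma$.} Here all cognitive users transmit all the time. Consider
\begin{align*}
\sum_k\frac{w_k}2\log q_k-\frac12\log q_\Sigma+V(q),\qquad 0<q_k\le P_k.
\end{align*}
Since $\delta>0$ and $\log q_\Sigma\ge\sum_k(w_k/w_\Sigma)\log q_k$, this function tends to $-\infty$ when any $q_k\to0$. Also $\mu_k\to\infty$ as $q_k\to P_k$. So it has an interior maximizer $q$, at which
\begin{align}
\frac{w_k}{q_k}=\frac1{q_\Sigma}+2\mu_k(q).\label{eq:stat}
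\end{align}
Multiplying by $q_k$ and summing gives $\delta=2\sum_k\mu_k(q)q_k$. Hence either some $q_k$ exceeds $P_k/2$, or $\delta\le2\kappa_2q_\Sigma/P$. In both cases $q_\Sigma\ge\gamma P/(2\kappa_1)$. Inserting this and (\ref{eq:mubounds}) into (\ref{eq:stat}), we obtain
\begin{align*}
w_k\ge\frac{q_k}{q_\Sigma}(1+\gamma),\qquad q_k\ge\frac P{\Lambda^3}\qquad\text{for all }k.
\end{align*}

Let $\bar N=\max_kN_k$. Choose noise levels $(N_k',\sigma)=(N_k,1)$ if the links are weak, and $(N_k',\sigma)=(\bar N,\bar N)$ if they are strong. We have $\log(q_\Sigma/q_k)\le3\log\Lambda+O(1)$ and $\psi(q_k/\sigma)=(1-o(1))\Lambda$. So (\ref{eq:omegabound}) gives $\omega_k\le w_k$, and Corollary \ref{cor:tangent} applies with these noise levels. By (\ref{eq:stat}), the $k$th entry of $\nabla G_w(q)+\nabla V(q)$ is $(1+w_k)O(\Lambda^6/P^2)$. Using the concavity of $V$, we get
\begin{multline}
\sum_kw_kI_k(N_k')-I_\Sigma(\sigma)+V(Q)\\
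\le G_w(q)+V(q)+(1+w_\Sigma)O(\Lambda^6/P).\label{eq:case1}
\end{multline}
For weak links, the left side is $\Phi$ and $G_w(q)+V(q)$ is the weighted sum rate of a DPC point. This proves (\ref{eq:goal}).

For strong links, (\ref{eq:immse}) and (\ref{eq:dp}) show that $\Phi$ exceeds the left side of (\ref{eq:case1}) by at most
\begin{multline*}
\int_1^{\bar N}\Big[\sum_{k:N_k\le t}w_k-1\Big]^+\frac{dt}{2t}\\
=\sum_k\frac{w_k}2\log\frac{\bar N}{\max\{N_k,v\}}-\frac12\log\frac{\bar N}v,
\end{multline*}
where $v\in[1,\bar N]$ is the least $t$ with $\sum_{k:N_k\le t}w_k\ge1$. Adding this to (\ref{eq:case1}) gives
\begin{multline*}
\Phi\le\sum_k\frac{w_k}2\log\frac{q_k}{\max\{N_k,v\}}+V(q)-\frac12\log\frac{q_\Sigma}v\\
+(1+w_\Sigma)O(\Lambda^6/P).
\end{multline*}
By (\ref{eq:latrate}), Proposition \ref{prop:lat} with $(q,v)$ achieves this value up to an error of the same order. This proves (\ref{eq:goal}).

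\emph{Case 2: $\delta<M\gamma$.} Here a low-power mode competes with a high-power mode. Put
\begin{align*}
c_k&=\frac{w_k}{\max\{1,w_\Sigma\}}\ge\frac1{2\Lambda^2},\qquad \tilde N_k=\min\{N_k,1\},\\
F&=\sum_kc_kI_k(\tilde N_k)-I_\Sigma(1).
\end{align*}
Since $I_k(N_k)\le I_k(\tilde N_k)$ and $V(Q)\le V(0)$,
\begin{align}
\Phi\le V(0)+(1+[\delta]^+)F+[\delta]^+I_\Sigma(1).\label{eq:PhiF}
\end{align}
Choose $y\in[1,\max_k1/c_k]$ such that
\begin{align}
y=1+p_\Sigma,\qquad p_k=[c_ky-\tilde N_k]^+.\label{eq:y}
\end{align}
Such a $y$ exists, because $1+p_\Sigma-y$ is nonnegative at the left end of the interval and nonpositive at the right end. For strong links we take $y=1$ and $p=0$. Define
\begin{align*}
F_0&=\sum_kc_kC(p_k/\tilde N_k)-C(p_\Sigma),\\
\ell_k&=\Big[\log\frac{\tilde N_k}{c_ky}\Big]^+\le\log\frac1{c_k},\qquad L=\sum_kc_k\ell_k.
\end{align*}
The DPC point with $Q=p$ has $p_\Sigma=O(\Lambda^2)$, so by (\ref{eq:mubounds})
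\begin{align}
\Phi^*\ge V(0)+F_0-O(\Lambda^2/P).\label{eq:low}
\end{align}

\begin{lemma}\label{lem:low}
We have $F\le F_0$. If $c_\Sigma=1$, then
\begin{align}
F_0-\frac L2=\sum_k\frac{c_k}2\log\frac{c_k}{\tilde N_k},\label{eq:F0}
\end{align}
and for every $t\ge1$,
\begin{align}
F\le F_0-\sum_kc_k\big[I_k(te^{-\ell_k}\tilde N_k)-I_k(t\tilde N_k)\big].\label{eq:refined}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:low}.
\end{IEEEproof}

If $\delta\le0$, then (\ref{eq:PhiF}), (\ref{eq:low}) and $F\le F_0$ prove (\ref{eq:goal}). So let $\delta>0$. Then $c_\Sigma=1$, $L\le\log K$, and $F_0=O(1)$ by (\ref{eq:F0}).

We average (\ref{eq:refined}) over $\log t\in[0,\Lambda]$. A nonincreasing function $f$ satisfies
\begin{align*}
\int_0^\Lambda\big[f(u-\ell)-f(u)\big]du\ge\ell\big[f(0)-f(\Lambda-\ell)\big].
\end{align*}
Take $f(u)=I_k(e^u\tilde N_k)$ and $\ell=\ell_k$. Then $f(\Lambda-\ell_k)=O(1+\ell_k)$ by the power constraint, and $c_k\ell_k(1+\ell_k)=O(1)$. Hence
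\begin{align}
F\le F_0-\frac1\Lambda\sum_kc_k\ell_kI_k(\tilde N_k)+O(1/\Lambda).\label{eq:avg}
\end{align}

Next we replace each $I_k(\tilde N_k)$ by $I_\Sigma(1)$. Let $\kappa_3=\max_k\frac12\log(1/\tilde N_k)$. By (\ref{eq:immse}) and (\ref{eq:dp}),
\begin{align*}
\Delta_k:=I_\Sigma(1)+\kappa_3-I_k(\tilde N_k)\ge0,\qquad\sum_kc_k\Delta_k=\kappa_3-F.
\end{align*}
Since $\ell_k/\Lambda\le\gamma$,
\begin{align*}
\frac1\Lambda\sum_kc_k\ell_kI_k(\tilde N_k)\ge\frac L\Lambda I_\Sigma(1)-\gamma(\kappa_3-F).
\end{align*}
So (\ref{eq:avg}) gives
\begin{align*}
(1+\gamma)F\le F_0-\frac L\Lambda I_\Sigma(1)+O(\gamma).
\end{align*}
The right side is $O(1)$, because $0\le I_\Sigma(1)\le\Lambda/2+O(1)$. The factor $1+\gamma$ may therefore be replaced by $1+\delta$ at a cost of $O(\gamma)$. With (\ref{eq:PhiF}) we obtain
\begin{align}
\Phi&\le V(0)+F_0+(\delta-L/\Lambda)I_\Sigma(1)+O(\gamma)\nonumber\\
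&\le V(0)+F_0+\tfrac12[\delta\Lambda-L]^++O(\gamma).\label{eq:case2}
\end{align}

If $\delta\Lambda\le L$, then (\ref{eq:low}) finishes the proof. Otherwise take $Q_k=c_kP/\Lambda$. Use DPC if the links are weak, and use Proposition \ref{prop:lat} with $v=\bar N$ if they are strong. In both cases $V(Q)=V(0)-O(1/\Lambda)$, and the weighted sum rate is
\begin{align}
V(0)+\sum_k\frac{c_k}2\log\frac{c_k}{\tilde N_k}+\frac{\delta\Lambda}2+O(\gamma\log\Lambda).\label{eq:high}
\end{align}
By (\ref{eq:F0}) this matches (\ref{eq:case2}), and (\ref{eq:goal}) follows. \hfill\IEEEQED

\section{Symmetric Cognitive Many-to-One Channels}\label{sec:sym}
We now let $b_k=b$ and $h_k=h$ for all $k\ge1$. As in \cite{ZG}, we consider the pairs $(R_0,R)$ with $R_1=\cdots=R_K=R$. Write $N=b^2/h^2$.

\begin{theorem}\label{thm:sym}
Let $b\le h$. For every $K\ge1$ and every $P>0$, a pair $(R_0,R)$ of nonnegative rates is in the capacity region if and only if
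\begin{align*}
R&\le\theta\,C\Big(\frac{\bar\lambda h^2P}\theta\Big),\\
R_0&\le C\big(K\bar\lambda b^2P+(1+Kb\sqrt\lambda)^2P\big)-\theta\,C\Big(\frac{K\bar\lambda b^2P}\theta\Big)
\end{align*}
for some $\lambda,\theta\in[0,1]$. At $\theta=0$ the terms containing $\theta$ are zero.
\end{theorem}

Here $\lambda$ is the fraction of power that a cognitive user gives to the primary message, and $\theta$ is the fraction of time in which it sends its own message. The choice $\theta=1$ is Proposition \ref{prop:dpc}. By symmetry and convexity, the theorem also determines the sum capacity.

\begin{IEEEproof}
Put $Q=\bar\lambda b^2P$, and write $V_s(Q)=V(Q,\ldots,Q)$. The claimed region is compact and is given by
\begin{align}
R\le\theta C\Big(\frac Q{\theta N}\Big),\qquad R_0\le V_s(Q)-\theta C\Big(\frac{KQ}\theta\Big).\label{eq:symregion}
\end{align}

\emph{Converse.} If $KN\le1$, apply Proposition \ref{prop:epi} and lower all private powers to the smallest one. This gives (\ref{eq:symregion}) with $\theta=1$.

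Let $KN>1$. For a given code, let $Q$ and $I$ be the averages over $k$ of $Q_k$ and $I_k(N)$. By Lemma \ref{lem:fano} and the concavity of $V$,
\begin{align*}
R\le I+o(1),\qquad R_0\le V_s(Q)-I_\Sigma(1)+o(1).
\end{align*}
If $I=0$, take $\theta=0$. Otherwise $0<I\le C(Q/N)$, so there is a $\theta\in(0,1]$ with $I=\theta C(q/N)$, where $q=Q/\theta$.

Apply Corollary \ref{cor:tangent} with $q_k=q$ and $\sigma=1$. Since $q/N\le Kq$, the weights (\ref{eq:omega}) are $\omega_k=w/K$, where
\begin{align*}
w=\frac{\psi(Kq)}{\psi(q/N)}.
\end{align*}
By (\ref{eq:psi}), the tangent plane of $G_\omega$ at $(q,\ldots,q)$ takes the value $\frac12[w\psi(q/N)-\psi(Kq)]=0$ at the origin. It is symmetric in the users, so its value at $(Q_1,\ldots,Q_K)$ is $\theta G_\omega(q,\ldots,q)$. The corollary thus reads
\begin{align*}
wI-I_\Sigma(1)\le\theta\big[wC(q/N)-C(Kq)\big].
\end{align*}
The terms containing $w$ cancel, and we are left with $I_\Sigma(1)\ge\theta C(Kq)$. This gives (\ref{eq:symregion}).

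\emph{Achievability.} The case $R=0$ is covered by $Q=0$, so let $R>0$ and $q=Q/\theta$. Suppose first that
\begin{align}
1+Kq\le T.\label{eq:fill}
\end{align}
The cognitive users send their own messages with power $q$ during a common fraction $\theta$ of the time, using DPC. Every transmitter multiplies the power it spends on the primary message by $\alpha_1$ during this time, and by $\alpha_0$ otherwise, where
\begin{align*}
\alpha_1=\frac{T-1-Kq}{A^2},\qquad\alpha_0=\frac{T-1}{A^2}.
\end{align*}
Since $\theta\alpha_1+(1-\theta)\alpha_0=1$, the power constraints hold. The received power is $T$ in both phases. Proposition \ref{prop:dpc}, applied to each phase with its own powers, gives $R=\theta C(q/N)$ and
\begin{align*}
R_0=\frac\theta2\log\frac T{1+Kq}+\frac{1-\theta}2\log T=V_s(Q)-\theta C(Kq).
\end{align*}

It remains to show that (\ref{eq:fill}) costs nothing. Fix $R$ and consider the compact curve of pairs $(\theta,Q)$ with $\theta C(Q/(\theta N))=R$. It is parametrized by $Q$, and $\theta=1$ at the smallest value of $Q$. Condition (\ref{eq:fill}) holds at that end. Along the curve, (\ref{eq:psi}) gives
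\begin{align*}
\frac d{dQ}\,\theta C(Kq)=\frac K{2(1+Kq)}-\frac{\psi(Kq)}{2(q+N)\psi(q/N)}.
\end{align*}
Since $N\le1$, properties (P2) and (P3) in Appendix \ref{app:psi} give
\begin{align*}
(q+N)\psi(q/N)\ge(1+q)\psi(q)\ge\frac{(1+Kq)\psi(Kq)}{K^2}.
\end{align*}
So the derivative above is at least $-K(K-1)/(2(1+Kq))$. By (\ref{eq:mu}) we also have $V_s'(Q)<-K(K-1)/(2T)$. Therefore
\begin{align*}
\frac d{dQ}\big[V_s(Q)-\theta C(Kq)\big]<\frac{K(K-1)}2\Big(\frac1{1+Kq}-\frac1T\Big).
\end{align*}
The bound on $R_0$ is thus strictly decreasing in $Q$ wherever (\ref{eq:fill}) fails. Its maximum along the curve is attained at a point that satisfies (\ref{eq:fill}).
\end{IEEEproof}

At high power the weak and strong cases have a common description.

\begin{corollary}\label{cor:price}
Fix $K$, $b$ and $h$ with $KN\ge1$. As $P\to\infty$, uniformly for $0\le R\le\frac12\log\frac P{KN\log P}$, the largest achievable primary rate is
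\begin{align*}
C\big((1+Kb)^2P\big)-R-\frac R{\log P}\log\big(K\min\{N,1\}\big)+o(1).
\end{align*}
\end{corollary}
\begin{IEEEproof}
In Case 2 of Section \ref{sec:proofgap}, take $c_k=1/K$. Then $y=1$, $F_0=0$ and $L=\log(K\min\{N,1\})$. Choose $\delta=L/\Lambda$. By (\ref{eq:case2}), or by $F\le F_0$ if $L=0$, we get
\begin{align*}
R_0+(1+\delta)R\le V(0)+o(1).
\end{align*}
The point $(V(0),0)$ and the point used in (\ref{eq:high}) both meet this bound up to $o(1)$. Time sharing between them covers the stated range of $R$.
\end{IEEEproof}

The corollary gives the price of having $K$ interferers instead of one. With perfect alignment, the primary user would lose only $R$. As $R$ approaches its full value of about $\frac12\log P$, the primary user loses a further $\frac12\log(KN)$ under weak interference. Under strong interference, lattice codes cap this loss at $\frac12\log K$, and no code can make it smaller.

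\appendices
\section{Proof of Proposition \ref{prop:lat}}\label{app:lat}
We use the following known facts \cite{Nam,OE}. For any finitely many positive numbers there is a sequence of nested chains of $n$-dimensional lattices whose normalized volumes $\mathrm{Vol}^{2/n}/(2\pi e)$ converge to these numbers, and whose members are good for quantization and for the Gaussian channel. The second moment of each member then converges to its normalized volume. Lattice decoding is reliable in Gaussian noise of any smaller variance. Finally, a sum of independent dithers of such lattices and of Gaussian noise has, with high probability, empirical power at most its average power plus $o(1)$.

Fix a small $\varepsilon>0$. Give user $k$ a fine lattice $\Lambda_k$ of normalized volume $(1+\varepsilon)\max\{N_k,v\}$ and a coarse lattice $\Lambda_k^s$ of normalized volume $Q_k$, all taken from one chain. Its message selects a coset representative $\ve t_k$ of $\Lambda_k/\Lambda_k^s$. This gives the stated rate $R_k$ as $\varepsilon\to0$.

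Split $W_0$ into two parts. Encode them with i.i.d.\ Gaussian codebooks into $\ve u$, of power $1$, and $\ve u'$, of power $v-1$. Let the $\ve d_k$ be independent dithers, uniform on the Voronoi regions of the $\Lambda_k^s$. The inputs are
\begin{align*}
\ve x_0&=\sqrt{P-v+1}\,\ve u+\ve u',\qquad \ve x_k=a_k\ve u+\hat{\ve x}_k,\\
\hat{\ve x}_k&=[\ve t_k+\ve d_k-a_k\ve u]\bmod\Lambda_k^s .
\end{align*}
The $\hat{\ve x}_k$ are independent of each other, of the messages and of the Gaussian codebooks. Moreover $\ve x_k-\ve d_k$ is a point of $\Lambda_k$ in the coset of $\ve t_k$. Receiver $k$ decodes this point from $\ve y_k-\ve d_k$, where the noise variance is $N_k$.

The primary receiver sees
\begin{align*}
\ve y_0=A_v\ve u+\sum_k\hat{\ve x}_k+\ve u'+\ve z_0
\end{align*}
and proceeds in three steps.
\begin{itemize}
\item It decodes $\ve u$ by nearest-neighbor decoding. The remaining terms are independent of the codebook of $\ve u$ and have power $Q_\Sigma+v$. By \cite{Lapidoth}, this succeeds at any rate below $C(A_v^2/(Q_\Sigma+v))$.
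\item It subtracts $\sqrt{P-v+1}\,\ve u$ and the dithers. This leaves $\sum_k(\ve x_k-\ve d_k)+\ve u'+\ve z_0$. The sum lies in the finest of the $\Lambda_k$, whose normalized volume exceeds $v$. The noise $\ve u'+\ve z_0$ is Gaussian with variance $v$, so the sum is decoded reliably.
\item It subtracts the sum and decodes $\ve u'$ from $\ve u'+\ve z_0$, at any rate below $\frac12\log v$.
\end{itemize}
The empirical powers of the inputs concentrate. Reduce all powers slightly, and send zero whenever a power constraint would be violated. The average error probability still vanishes, so some realization of the codebooks and dithers gives a good deterministic code.

\section{Properties of the Function $\psi$}\label{app:psi}
With $r=z/(1+z)$ we have $\psi(z)=\sum_{j\ge2}r^j/j$ and $z\psi'(z)=r^2$. Hence:
\begin{itemize}
\item[(P1)] $\psi(z)/(z\psi'(z))=\sum_{j\ge0}r^j/(j+2)$ is increasing in $z$.
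\item[(P2)] $(1+z)\psi(z)/z=\sum_{j\ge1}r^j/(j+1)$ is increasing in $z$.
\item[(P3)] $(1+z)\psi(z)/z^2=\frac12-\sum_{j\ge1}r^j/((j+1)(j+2))$ is decreasing in $z$.
\end{itemize}

\section{Derivations in the Proof of Theorem \ref{thm:gap}}\label{app:low}
We prove Lemma \ref{lem:low}. The inequalities are linear in the mutual informations, so we may fix the value of $W_0$ and treat the inputs as independent. We use the EPI in the following form \cite{DCT}: for independent $\ve u_j$ and a probability vector $(c_j)$,
\begin{align}
h\Big(\sum_j\ve u_j\Big)\ge\sum_jc_j\,h\big(\ve u_j/\sqrt{c_j}\big).\label{eq:lieb}
\end{align}
Recall that $\frac1nh(\ve x_k+\sqrt\tau\,\ve z)=I_k(\tau)+\frac12\log(2\pi e\tau)$.

Put $\tau_k=c_ky-p_k=\min\{\tilde N_k,c_ky\}$ and $c_0=1-c_\Sigma$. By (\ref{eq:y}), $\sum_k\tau_k+c_0y=1$. Apply (\ref{eq:lieb}) to $\ve u_k=\ve x_k+\sqrt{\tau_k}\,\ve z_k$ and, if $c_0>0$, to $\ve u_0=\sqrt{c_0y}\,\ve z_0$. This gives
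\begin{align*}
I_\Sigma(1)\ge\sum_kc_kI_k(\tau_k)+\frac12\log y-\sum_k\frac{c_k}2\log\frac{c_ky}{\tau_k}.
\end{align*}
Since $c_ky/\tau_k=1+p_k/\tilde N_k$ and $I_k(\tau_k)\ge I_k(\tilde N_k)$, we get $F\le F_0$.

Now let $c_\Sigma=1$. Put
\begin{align*}
v_k=p_k+\tilde N_k=c_kye^{\ell_k}.
\end{align*}
Then $F_0=\sum_k\frac{c_k}2\log(v_k/(\tilde N_ky))$, which is (\ref{eq:F0}). For $t\ge1$ define
\begin{align*}
N_k(t)&=tv_k-p_k,\qquad \sigma(t)=ty-p_\Sigma,\\
H(t)&=\sum_kc_k\,h\big(\ve x_k+\sqrt{N_k(t)}\,\ve z\big)-h\big(\ve s+\sqrt{\sigma(t)}\,\ve z\big).
\end{align*}
We have $N_k(1)=\tilde N_k\le1=\sigma(1)$ and $v_k\le y$, so $N_k(t)\le\sigma(t)$ for all $t\ge1$.

Let $\pi_k=e^{-\ell_k}=c_ky/v_k\le1$. Note that $\pi_k=1$ whenever $p_k>0$. Therefore
\begin{align*}
\tau_k(t):=\pi_kN_k(t)=tc_ky-p_k,\qquad\sum_k\tau_k(t)=\sigma(t).
\end{align*}
Apply Lemma \ref{lem:shared} at the noise levels $(N_k(t),\sigma(t))$ with $f_k=c_k\rho_k$. By (\ref{eq:scores}),
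\begin{align*}
y\,\E\norm\rho^2\le\sum_kc_kv_k\,\E\norm{\rho_k}^2 .
\end{align*}
By de Bruijn's identity, this says that $H'(t)\ge0$. Hence
\begin{align*}
F+\sum_k\frac{c_k}2\log\tilde N_k=\frac{H(1)}n\le\frac{H(t)}n.
\end{align*}
Applying (\ref{eq:lieb}) with $\ve u_k=\ve x_k+\sqrt{\tau_k(t)}\,\ve z_k$ gives
\begin{align*}
\frac{H(t)}n\le\sum_kc_k\Big[I_k(N_k(t))-I_k(\tau_k(t))+\frac{\ell_k+\log c_k}2\Big].
\end{align*}
If $\ell_k=0$, the two information terms cancel. If $\ell_k>0$, then $p_k=0$, so $N_k(t)=t\tilde N_k$ and $\tau_k(t)=te^{-\ell_k}\tilde N_k$. Together with (\ref{eq:F0}), this proves (\ref{eq:refined}).

\end{document}
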